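\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\LA}{LA}
\DeclareMathOperator{\tr}{tr}

\title[Random quadratic assignment problems]{Central limit theorems and variance bounds\\ for random quadratic assignment problems}
\author{Claude}
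\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The optimal value of the quadratic assignment problem with one matrix of independent weights and an arbitrary bounded second matrix is shown to have Gaussian fluctuations, possibly degenerate, on the scale of the Efron--Stein bound. The result is uniform in the second matrix. It covers discrete weights, including Erd\H{o}s--R\'enyi graphs of polylogarithmic average degree, and the asymptotic variance does not depend on the law of the standardized weights. Upper and lower variance bounds are given in terms of row sums. The theorems are applied to minimum linear arrangements of random graphs, to the edit distance from a given graph and to the model with two random matrices.
\end{abstract}

\maketitle

\section{Introduction}

The quadratic assignment problem goes back to Koopmans and Beckmann \cite{KooBec}. Given symmetric $(n\times n)$-matrices $B$ and $x$, it asks for
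\begin{equation}\label{eq:M}
M_B(x):=\max_{\pi}\sum_{1\le i<j\le n}B_{\pi(i)\pi(j)}\,x_{ij}\,,
\end{equation}
where $\pi$ runs through the permutations of $[n]:=\{1,\dots,n\}$. Facility location, graph alignment, linear arrangement and graph partitioning are all of this form. For random data, Burkard and Fincke \cite{BurFin} found that the best and the worst assignment have asymptotically the same cost, and Frenk, van Houweninge and Rinnooy Kan \cite{FHR} proved almost sure versions. When both matrices have independent entries, the gain of the optimum over the average is of order $n^{3/2}\sqrt{\log n}$. We refer to Rhee \cite{Rhe} and, for random graphs, to Bollob\'as and Scott \cite{BolSco} and Du, Gong and Huang \cite{DGH}. For bisections, Dembo, Montanari and Sen \cite{DMS} expressed the gain through the Parisi formula. The fluctuations of \eqref{eq:M} are much smaller than this gain: for independent weights of unit variance, the Efron--Stein inequality bounds them by $n$. To our knowledge, their limit law on this scale has remained unknown.

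Central limit theorems are available for some related problems. Cao \cite{Cao} treated optimization problems on sparse random graphs under a correlation decay condition, and Mordant \cite{Mor} recently settled the linear assignment problem. Closest to our setting are the theorems of Chen, Dey and Panchenko \cite{CDP} and of Chen, Handschy and Lerman \cite{CHL} on the free energy and the ground state energy of mixed $p$-spin models in an external field. These concern Gaussian disorder and rest on the Parisi formula and on chaos in disorder. Neither tool is available for a general matrix $B$ in \eqref{eq:M}.

In this paper we determine the fluctuations of \eqref{eq:M} on the scale $n$ for every bounded $B$, without computing its mean. We obtain
\begin{itemize}
\item[(i)] a central limit theorem which holds uniformly in $B$ and jointly for finitely many matrices. The weights may be discrete and sparse. In particular, the adjacency matrix of $G(n,p)$ is covered when $p\le1/2$ and $np/\log^4n\to\infty$.
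\item[(ii)] universality of the asymptotic variance. After standardization it depends neither on the law of the weights nor on their sparsity.
\item[(iii)] variance bounds in terms of the row sums of $B$. If these are nearly equal, the total weight accounts for all fluctuations of order $n$. If they are not, and if the gain is $O(n^{3/2})$, the optimization contributes a further Gaussian term of the same order.
\item[(iv)] limit theorems for the minimum linear arrangement of $G(n,p)$ and $G(n,m)$, for the edit distance between a random and a given graph, and for the model with two random matrices.
\end{itemize}

The proof shows that only trees contribute to the chaotic decomposition of $M_B$. Expansions of graph statistics indexed by subgraphs are due to Janson \cite{Jan}. The special role of trees and their connection with iterative algorithms appear in the work of Montanari and Wein \cite{MonWei} and of Jones and Pesenti \cite{JonPes}. The main difficulty here is to exclude products of trees. For this we use that, for Gaussian weights, conditioning on the optimal assignment means conditioning on a convex cone, and that all these cones are congruent, as for Slepian's group codes \cite{Sle}.

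Section \ref{sec:prelim} contains notation and an integration-by-parts formula. The limit theorem is stated in Section \ref{sec:clt}, where it is reduced to two propositions proved in Sections \ref{sec:cycles} and \ref{sec:forests}. Variance bounds follow in Section \ref{sec:variance} and applications in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Templates and weights.}
Let $\cE$ be the set of the $N=\binom n2$ two-element subsets of $[n]$. We identify $x\in\R^{\cE}$ with a symmetric matrix with zero diagonal and put $\la x,y\ra:=\sum_{e\in\cE}x_ey_e$. Euclidean norms are denoted by $|\cdot|$ and operator norms by $\|\cdot\|$. A \emph{template} is an element $B\in[-1,1]^{\cE}$. With $B^\pi_{ij}:=B_{\pi(i)\pi(j)}$ we have $M_B(x)=\max_\pi\la B^\pi,x\ra$. We write
\[
d_i:=\frac1n\sum_{j}B_{ij}\,,\qquad \bar d:=\frac1n\sum_id_i\,,\qquad \irr(B):=\frac1n\sum_i(d_i-\bar d)^2\,.
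\]

For each $n$ let $(Y_e)_{e\in\cE}$ be i.i.d., and suppose that for some $c_0>0$ and $p=p_n\in(0,1]$,
\begin{equation}\label{eq:adm}
|Y_e|\le1\,,\qquad \PP(Y_e\neq0)\le p\,,\qquad \Var Y_e\ge c_0p\,,\qquad \frac{np}{\log^4n}\to\infty\,.
\end{equation}
The standardized weights $X_e:=(Y_e-\E Y_e)/\sqrt{\Var Y_e}$ are then called \emph{admissible}. Examples arise from every fixed non-degenerate bounded law, and from $G(n,p)$ with $\log^4n/n\ll p\le1/2$. Since $\sum_eB_e^\pi$ does not depend on $\pi$, the variables $M_B(Y)$ and $\sqrt{\Var Y_e}\,M_B(X)$ differ by a constant. Any two values of $X_e$ differ by at most $K:=2/\sqrt{c_0p}$, and $|X_e|\le K$. We reserve $W$ for a standard Gaussian vector in $\R^{\cE}$.

All asymptotic statements refer to $n\to\infty$ and are uniform in $B$. Constants $c,C\in(0,\infty)$ never depend on $n$ or $B$. We often write $M$ for $M_B$. Fix a measurable choice $\pi(x)$ of a maximizer in \eqref{eq:M} and put
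\[
s:=B^{\pi(X)}\,,\qquad \rho_i:=\frac1n\sum_js_{ij}=d_{\pi(X)(i)}\,.
\]

\subsection{Three standard inequalities.}
Bernstein's inequality and a union bound over $\pi$ give
\begin{equation}\label{eq:bern}
\E\max_\pi|\la B^\pi,X\ra|\le C\big(n^{3/2}\sqrt{\log n}+Kn\log n\big)\le Cn^{3/2}\sqrt{\log n}\,.
\end{equation}
Next, let $A(x):=x/\sqrt n$, regarded as a matrix, and $\Omega_t:=\{x:\|A(x)\|\le t\}$. By \cite[Corollary 3.12 and Remark 3.13]{BanHan}, $\PP(\|X\|\ge4\sqrt n+t)\le n\exp(-ct^2/K^2)$ for $t\ge0$. Together with the classical bound for Gaussian matrices this yields
\begin{equation}\label{eq:norm}
\PP(X\in\Omega_5)\to1\qquad\text{and}\qquad\PP(W\in\Omega_5)\to1\,.
\end{equation}
Finally, let $\nu$ be a standard Gaussian measure conditioned on a closed convex set with non-empty interior. By Caffarelli's theorem \cite{Caf}, $\nu$ is the image of the Gaussian measure under a $1$-Lipschitz map. Hence every $L$-Lipschitz function $f$ satisfies
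\begin{equation}\label{eq:conc}
\nu\Big(\Big|f-\int f\,d\nu\Big|>t\Big)\le2e^{-t^2/(2L^2)}\,,\qquad t>0\,.
\end{equation}

\subsection{Graph polynomials.}
The monomials $X_S:=\prod_{e\in S}X_e$, $S\subseteq\cE$, are orthonormal. Let $H$ be a non-empty graph without isolated vertices, with $v_H$ vertices, $e_H$ edges and $\aut(H)$ automorphisms. For an injection $\varphi$ of its vertex set into $[n]$, let $\varphi(H)\subseteq\cE$ be the image of its edge set. We denote by $Z_H$ the sum of $X_S$ over all copies $S$ of $H$, normalized to have unit variance. As $M$ is invariant under relabelling, the quantities
\[
c_H:=n^{-1}\,\E[M(X)Z_H]\qquad\text{and}\qquad m_H:=n^{v_H/2-1}\,\E[M(X)X_{\varphi(H)}]
\]
do not depend on $\varphi$ and satisfy $c_H=(1+O(1/n))\,m_H/\sqrt{\aut(H)}$.

\begin{lemma}\label{lem:trees}
Let $X$ be admissible or standard Gaussian.
\begin{itemize}
\item[(i)] Let $\tau$ be a rooted tree, $i\in[n]$, $k\geq1$ an integer and $|a_\varphi|\le1$. Then
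\[
\E\Big(n^{-e_\tau/2}\sum_\varphi a_\varphi X_{\varphi(\tau)}\Big)^{2k}\le C\,,
\]
where $\varphi$ runs through the injections sending the root to $i$, and $C$ does not depend on $i$ or on the coefficients $a_\varphi$.
\item[(ii)] For pairwise non-isomorphic trees $T_1,\dots,T_k$, the vector $(Z_{T_1},\dots,Z_{T_k})$ converges to a standard Gaussian vector, in distribution and with all moments.
\end{itemize}
\end{lemma}

\begin{proof}
We use $\E|X_e|^l\le C_l\,n^{(l-2)/2}$ for $l\ge2$. When a moment is expanded, only terms in which every edge is used at least twice survive. If such a term has $D$ factors $X_e$ and $t$ distinct edges, its expectation is $O(n^{D/2-t})$.

In (i) the union of the trees is connected and contains $i$, so it has at most $t$ further vertices. There are thus $O(n^t)$ such terms, and the normalization is $n^{-D/2}$.

In (ii) consider a connected component of the union, formed by $l\ge2$ trees with $D$ edges in total, $t$ of them distinct. It has at most $t+1$ vertices and carries a normalization of order $n^{-(D+l)/2}$. Its contribution is therefore $O(n^{1-l/2})$. Only $l=2$ remains in the limit, and in this case the two trees coincide. This is Wick's formula for independent standard Gaussian variables.
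\end{proof}

\subsection{Discrete gradients and integration by parts.}
Let $X'$ be an independent copy of $X$, and let $X^{(e)}$ arise from $X$ by replacing $X_e$ with $X_e'$. The next lemma says that the discrete gradient of $M$ is close to the optimal matrix $s$.

\begin{lemma}\label{lem:lin}
The remainders $r_e:=M(X^{(e)})-M(X)-s_e(X_e'-X_e)$ satisfy $\sum_e\E r_e^2=o(n^2)$. Moreover, for every integer $k\ge1$,
\begin{equation}\label{eq:expansion}
\E\Big(\frac{M(X)-\E M(X)}n-\sum_{H:\,e_H\le k}c_HZ_H\Big)^2\le\frac1k+o(1)\,,
\end{equation}
where $H$ runs through isomorphism classes, and $\sum_Hc_H^2\le1/2$.
\end{lemma}

\begin{proof}
Since $M$ is a maximum of linear functions with coefficients in $[-1,1]$, we have $0\le r_e\le2|X_e'-X_e|$, so $\E r_e^3\le16K$. Also $\sum_e\E r_e=\sum_e\E[s_eX_e]=\E M(X)$. By the Cauchy--Schwarz inequality and \eqref{eq:bern},
\[
\sum_e\E r_e^2\le\sum_e(\E r_e\,\E r_e^3)^{1/2}\le4\big(KN\,\E M(X)\big)^{1/2}\le Cn^2\Big(\frac{\log n}{np}\Big)^{1/4}=o(n^2)\,.
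\]
Let $P_e$ be the orthogonal projection onto the square-integrable functions of $X$ which are affine in $X_e$. Given $X$, the variable $M(X^{(e)})-r_e$ is affine in $X_e'$, whence $\E(M-P_eM)^2\le\E r_e^2$. The $P_e$ commute and their product projects onto the span of the $X_S$. The squared distance of $M$ from this span is therefore at most $\sum_e\E r_e^2$. Finally,
\[
n^2\sum_He_Hc_H^2=\sum_e\sum_{S\ni e}(\E[MX_S])^2\le\frac12\sum_e\E\big(M(X^{(e)})-M(X)\big)^2\le N\,,
\]
which gives both remaining claims.
\end{proof}

The following formula expresses a coefficient of $M$ through its gradient. For Rademacher weights its first step is the integration by parts behind the discrete Stroock formula, see \cite[Section 2]{KRT}.

\begin{lemma}\label{lem:ibp}
Let $ab$ be an edge of $H$, and for $i\neq j$ put
\[
U_{ij}:=n^{-(v_H-2)/2}\sum_{\varphi:\ \varphi(a)=i,\ \varphi(b)=j}X_{\varphi(H-ab)}\,,
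\]
the sum being over injections. Then $\E U_{ij}^2\le C$ and
\begin{equation}\label{eq:ibp}
m_H=\frac1{n^2}\,\E\sum_{i\neq j}s_{ij}U_{ij}+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
Every monomial occurs at most $v_H!$ times in $U_{ij}$, which gives the first claim. For $e\in S$ we have
\[
\E[M(X)X_S]=\E[M(X^{(e)})X_e'X_{S\setminus e}]=\E[s_eX_{S\setminus e}]+\E[r_eX_e'X_{S\setminus e}]\,.
\]
By Bessel's inequality, the squares of the last term, summed over all pairs $(S,e)$, add up to at most $\sum_e\E r_e^2=o(n^2)$. Now take $S=\varphi(H)$ and $e=\varphi(ab)$, and average over all injections $\varphi$. By the Cauchy--Schwarz inequality, the average of the last term is $o(n^{1-v_H/2})$. Multiplication by $n^{v_H/2-1}$ gives \eqref{eq:ibp}.
\end{proof}

\section{A central limit theorem}\label{sec:clt}

For templates $B_1,\dots,B_r$ let $\Sigma$ be the covariance matrix of $(M_{B_l}(X)/n)_{l\le r}$ in the special case of Rademacher weights, $\PP(X_e=\pm1)=1/2$. For a single template $B$ we denote it by $\sigma(B)^2$. We write $\mathcal W_2$ for the quadratic Wasserstein distance.

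\begin{theorem}\label{thm:main}
Let $X$ be admissible, fix $r\ge1$ and put $F_l:=(M_{B_l}(X)-\E M_{B_l}(X))/n$. Then
\[
\sup_{B_1,\dots,B_r}\mathcal W_2\big((F_1,\dots,F_r),\,\cN(0,\Sigma)\big)\longrightarrow0\,.
\]
In particular, $\Var M_B(X)=n^2\sigma(B)^2+o(n^2)$, and along every sequence of templates with $\liminf\sigma(B)>0$,
\[
\frac{M_B(X)-\E M_B(X)}{\sqrt{\Var M_B(X)}}\overset{d}{\longrightarrow}\cN(0,1)\,.
\]
\end{theorem}

\begin{remark}
The templates need not converge in any sense, and they may have full rank. What matters is that the maximum is taken over a single orbit of the symmetric group. For the two orbits $B\equiv1$ and $B\equiv-1$ together, the maximum is $|\sum_eX_e|$, which is not asymptotically Gaussian.
\end{remark}

\begin{remark}
We prove no rate of convergence and do not show that $\sigma(B)$ converges along particular sequences. If $\sigma(B)\to0$, the theorem says that $M_B$ is superconcentrated in the sense of \cite{ChaBook}, and it does not identify the law on the smaller scale. Criteria for both cases are given in Section \ref{sec:variance}. Graphs of bounded average degree are not covered.
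\end{remark}

Theorem \ref{thm:main} is a consequence of the next two propositions.

\begin{proposition}\label{prop:cycle}
If $H$ contains a cycle, then $c_H=o(1)$.
\end{proposition}

\begin{proposition}\label{prop:forest}
If $H$ is a disconnected forest, then $c_H=o(1)$. If $H$ is a tree, the values of $c_H$ for any two admissible sequences of weights differ by $o(1)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $k$. For a tree $T$ let $\mathbf c_T\in\R^r$ collect the coefficients $c_T$ of $B_1,\dots,B_r$ for Rademacher weights. By \eqref{eq:expansion} and the two propositions, the $L^2$-distance between $(F_1,\dots,F_r)$ and $\sum_{e_T\le k}\mathbf c_TZ_T$ is at most $\sqrt{r/k}+o(1)$. The $\mathbf c_T$ are bounded. So by Lemma \ref{lem:trees} (ii), this sum has $\mathcal W_2$-distance $o(1)$ from $\cN(0,\Sigma_k)$, where $\Sigma_k:=\sum_{e_T\le k}\mathbf c_T\mathbf c_T^{\top}$.

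By orthogonality, $\Sigma-\Sigma_k$ is the covariance matrix of the remainder in the Rademacher case. It is therefore positive semi-definite with trace at most $r/k+o(1)$, and $\mathcal W_2(\cN(0,\Sigma_k),\cN(0,\Sigma))\le\sqrt{r/k}+o(1)$. Let first $n$ and then $k$ tend to infinity.
\end{proof}

\section{Coefficients of graphs with a cycle}\label{sec:cycles}

The only properties of $s$ used in this section are that it is bounded and takes at most $n!$ values. To separate the variables we use random colourings as in \cite{AYZ}.

\begin{proof}[Proof of Proposition \ref{prop:cycle}]
Write $v=v_H$ and $\Delta:=X-X'$. Since $s$ depends on $X$ only and $X'$ is centred, \eqref{eq:ibp} remains true if $U_{ij}$ is built from $\Delta$ instead of $X$. We do so throughout this proof. We still have $\E U_{ij}^2\le C$, and
\[
\PP(\Delta_e\ne0)\le2p\,,\qquad\E\Delta_e^2=2\,,\qquad\E\Delta_e^4\le C/p\,.
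\]
For a subgraph $J$ of $H$ put $\mu(J):=n^{v_J}p^{e_J}$. For each $n$ one of the following two cases occurs.

\emph{Case 1: some subgraph $J$ with at least one edge has $\mu(J)\le n^2p/\log n$.} Choose $ab$ in $J$. If $U_{ij}\neq0$, there is a copy of $J-ab$ with $a\mapsto i$ and $b\mapsto j$ on whose edges $\Delta$ does not vanish. This has probability at most $n^{v_J-2}(2p)^{e_J-1}\le C/\log n$. Hence $\E|U_{ij}|\le C/\sqrt{\log n}$, and \eqref{eq:ibp} gives the claim.

\emph{Case 2: there is no such subgraph.} Then $\mu(J)\ge n^2p/\log n$ for all subgraphs with at least two vertices, including edgeless ones. Let $ab$ and $au$ be consecutive edges of a cycle and put $H_0:=H-ab$. Colour the points of $[n]$ independently and uniformly with the vertices of $H$. Call a map $\varphi$ \emph{colourful} if $\varphi(w)$ has colour $w$ for every $w$. Colourful maps are injective, and each injection is colourful with probability $v^{-v}$. By \eqref{eq:ibp} it suffices to show, uniformly over colourings, that
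\[
I:=\E\max_\pi\Big|n^{-(v-2)/2}\sum_{\varphi\text{ colourful}}B^\pi_{\varphi(ab)}\Delta_{\varphi(H_0)}\Big|=o(n^2)\,.
\]
From now on all maps are colourful. Write $\Delta_e=\eta_e|\Delta_e|$ with independent Rademacher signs $\eta_e$, independent of the absolute values, and put
\[
t_\varphi:=n^{-(v-2)/2}|\Delta_{\varphi(H_0)}|\,,\qquad V^i_{jk}:=\sum_{\varphi:\ a\mapsto i,\ b\mapsto j,\ u\mapsto k}t_\varphi\,\eta_{\varphi(H_0-au)}\,.
\]
The expression inside the modulus in $I$ equals $\sum_{i,k}\eta_{ik}\sum_jB^\pi_{ij}V^i_{jk}$. The matrices $V^i$ do not involve the signs between the colour classes $a$ and $u$. Conditionally on everything else, we thus have $n!$ Rademacher sums, each of variance at most $n\sum_i\|V^i\|^2$. Hoeffding's inequality and a union bound give
\begin{equation}\label{eq:I}
I\le Cn\sqrt{\log n}\,\Big(\sum_i\E\|V^i\|^2\Big)^{1/2}\le Cn\sqrt{\log n}\,\Big(n\sum_i\E\|V^i\|^4\Big)^{1/4}.
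\end{equation}

We claim that, with $D_{i,w,l}:=\sum_{\varphi:\,a\mapsto i,\,w\mapsto l}t_\varphi^2$,
\begin{equation}\label{eq:four}
\E_\eta\|V^i\|^4\le\E_\eta\tr\big((V^iV^{i\top})^2\big)\le C\sum_{w\neq a}\sum_{l}D_{i,w,l}^2\,.
\end{equation}
The trace is a sum over quadruples $\varphi_1,\dots,\varphi_4$ which send $a$ to $i$ and satisfy
\[
\varphi_1(u)=\varphi_2(u),\quad\varphi_3(u)=\varphi_4(u),\qquad\varphi_1(b)=\varphi_4(b),\quad\varphi_2(b)=\varphi_3(b)\,.
\]
A quadruple contributes $t_{\varphi_1}\cdots t_{\varphi_4}$ to the expectation if the four images of every edge of $H_0-au$ are equal in pairs, and zero otherwise. Every vertex other than $a,b,u$ lies on such an edge. Hence, at each $w\neq a$, the four values of a contributing quadruple are either all equal or define one of the three pairings of $\{1,2,3,4\}$. If two adjacent vertices of $H-a$ both define pairings, these agree, since otherwise the edge between them has four different images.

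Now $u$ and $b$ are joined by a path in $H-a$, and they cannot define the same pairing. So at some $w\neq a$ all four values are equal, say to $l$. Fix $w$, $l$ and a pairing for each remaining vertex, and drop the requirement that the two pairs take different values. This only increases the sum. Each summation variable then occurs in exactly two of the four factors. Applying the Cauchy--Schwarz inequality to one variable after the other bounds the sum by $(D_{i,w,l}^{1/2})^4$. This proves \eqref{eq:four}.

Finally, $\sum_{i,l}D_{i,w,l}^2$ is the sum of $t_\varphi^2t_{\varphi'}^2$ over all pairs which agree at $a$ and $w$. We sort the pairs by the set $L$ of vertices at which they agree and write $H_0[L]$ for the induced subgraph. Then
\[
\E\sum_{i,l}D_{i,w,l}^2\le Cn^{-2(v-2)}\sum_{L\ni a,w}n^{2v-|L|}p^{-e_{H_0[L]}}=Cn^4\sum_{L\ni a,w}\frac1{\mu(H_0[L])}\le\frac{Cn^2\log n}{p}\,.
\]
Together with \eqref{eq:I} and \eqref{eq:four} this yields $I\le Cn^2(\log^3n/(np))^{1/4}=o(n^2)$.
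\end{proof}

\section{Coefficients of forests}\label{sec:forests}

\subsection{Reduction to an overlap}
Let $\tau$ be a tree with root $a$. For its vertices $w$ choose smooth non-zero functions $h_w:\R\to[0,1]$ with pairwise disjoint compact supports. Let $\xi\in\R^n$ be a standard Gaussian vector independent of the weights. Starting from the leaves, define $f^w\in\R^n$ by
\begin{equation}\label{eq:f}
f^w_i:=h_w(\xi_i)\prod_{w'\text{ child of }w}\big(A(X)f^{w'}\big)_i\,,
\end{equation}
and put $O(X):=n^{-1}\sum_i\rho_if^a_i$. When \eqref{eq:f} is multiplied out, only injective maps of $\tau$ contribute, because the supports are disjoint. We define $O(W)$ in the same way, with $\rho$ computed from $W$.

\begin{proposition}\label{prop:overlap}
For admissible $X$ we have $\Var O(X)=o(1)$ and $\E O(X)=\E O(W)+o(1)$.
\end{proposition}

The proof occupies the next two subsections. We first draw the conclusion.

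\begin{proof}[Proof of Proposition \ref{prop:forest}]
Let $T$ be a component of the forest $H$, let $b$ be a leaf of $T$ with neighbour $a$, and let $\tau:=T-b$ be rooted at $a$. Put
\[
U_i:=n^{-(v_H-2)/2}\sum_{\varphi:\,\varphi(a)=i}X_{\varphi(H-b)}\,,
\]
where $\varphi$ runs through the injections of the vertex set of $H-b$. The difference $U_i-U_{ij}$ consists of the $O(n^{v_H-3})$ terms with $j$ in the image, so its second moment is $O(1/n)$. Lemma \ref{lem:ibp} gives
\begin{equation}\label{eq:leaf}
m_H=\frac1n\,\E\sum_i\rho_iU_i+o(1)\,.
\end{equation}
Let $H'$ consist of the other components of $H$. Choose functions $h_w$ with disjoint supports for all vertices of $H-b$, and put
\[
\alpha:=\prod_{w\ne b}\E h_w(\xi_1)>0\,,\qquad Z':=n^{-v_{H'}/2}\sum_\varphi X_{\varphi(H')}\prod_{w\in H'}h_w(\xi_{\varphi(w)})\,,
\]
with $Z':=1$ if $H=T$. By disjointness of the supports, $\E[f_i^aZ'\,|\,X]=\alpha U_i$. Hence
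\begin{equation}\label{eq:colour}
\frac\alpha n\,\E\sum_i\rho_iU_i=\E[O(X)Z']\,.
\end{equation}
If $H'$ is not empty, then $\E Z'=0$ and $\E Z'^2\le C$, so the right-hand side is at most $C\sqrt{\Var O(X)}=o(1)$ in modulus. If $H=T$, it equals $\E O(W)+o(1)$, whatever the law of $X$.
\end{proof}

\subsection{Gaussian weights}
Fix $R\ge1$ and a smooth $1$-Lipschitz function $\chi$ with bounded derivatives such that $\chi(t)=t$ for $|t|\le R$ and $|\chi(t)|\le\min\{|t|,2R\}$. Constants may now depend on $R$. For $(x,\xi)\in\R^{\cE}\times\R^n$ define the truncated version of \eqref{eq:f},
\[
g^w_i:=h_w(\xi_i)\prod_{w'\text{ child of }w}\chi\big((A(x)g^{w'})_i\big)\,.
\]
All entries are bounded by $L_0:=(2R)^{v_\tau}$. Since
\[
|A(x)g-A(\tilde x)\tilde g|\le\|A(x)\|\,|g-\tilde g|+\sqrt{2/n}\,|x-\tilde x|\,|\tilde g|\,,\]
induction over $\tau$ shows that $(x,\xi)\mapsto g^w$ is $C$-Lipschitz on the convex set $\Omega_6\times\R^n$. Put
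\[
Q(\pi;x,\xi):=\frac1n\sum_id_{\pi(i)}g^a_i\,,\qquad y_{ij}(x,\xi):=\frac{g_i^a+g_j^a}{\sqrt n}\,.
\]
Then $\la B^\pi,y\ra=n^{3/2}Q(\pi;x,\xi)$. We study $Q$ through the perturbed maximum
\[
M^\varepsilon(x,\xi):=M\big(x+\varepsilon y(x,\xi)\big)=\max_\pi\big\{\la B^\pi,x\ra+\varepsilon n^{3/2}Q(\pi;x,\xi)\big\}\,.
\]

\begin{lemma}\label{lem:gauss}
There are constants $\varepsilon_0,C>0$ and numbers $q=q(n,B,\tau,R)$ such that for each fixed $0<|\varepsilon|\le\varepsilon_0$, with probability tending to one,
\[
M^\varepsilon(W,\xi)-M(W)\le n^{3/2}\big(\varepsilon q+C|\varepsilon|^{3/2}\big)\,.
\]
\end{lemma}

\begin{proof}
The set $\mathcal C:=\{x:\la B,x\ra=M(x)\}$ is a closed convex cone. The corresponding cones of the distinct matrices $B^\pi$ arise from $\mathcal C$ by relabelling. They cover $\R^{\cE}$ and overlap in null sets. Moreover, $Q$ depends on $\pi$ only through $B^\pi$, and $Q(\pi;x^\pi,\xi\circ\pi)=Q(\mathrm{id};x,\xi)$.

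Extend $Q(\mathrm{id};\cdot,\cdot)$ from $\Omega_6\times\R^n$ to a $Cn^{-1/2}$-Lipschitz function on the whole space, and let $q$ be its mean at $(W,\xi)$ given $W\in\mathcal C$. The set
\[
\mathcal B_\delta:=\big\{(x,\xi):x\in\Omega_6,\ |Q(\pi;x,\xi)-q|>\delta\text{ for some maximizer $\pi$ at }x\big\}
\]
is invariant under relabelling. Its probability is therefore unchanged by conditioning on $W\in\mathcal C$, and \eqref{eq:conc} gives
\begin{equation}\label{eq:bad}
\PP\big((W,\xi)\in\mathcal B_\delta\big)\le2e^{-c\delta^2n}\,.
\end{equation}

For fixed $\xi$ consider $\Psi(x):=x+\varepsilon y(x,\xi)$ on $\Omega_5$. There we have
\[
\|A(y)\|\le4L_0\,,\qquad|y|\le C\sqrt n\,,\qquad|\la x,y\ra|=|g^a\cdot A(x)\mathbf 1|\le Cn\,.
\]
In addition, $y$ is $C$-Lipschitz in $x$ and its derivative has rank at most $n$. For small $\varepsilon_0$ it follows that $\Psi$ maps $\Omega_5$ injectively into $\Omega_6$, and that
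\[
|\Psi(x)|^2\le|x|^2+C|\varepsilon|n\,,\qquad|\det D\Psi(x)|\ge e^{-C|\varepsilon|n}\,.
\]
A change of variables and \eqref{eq:bad} now show that
\[
\PP\big(W\in\Omega_5,\ (\Psi(W),\xi)\in\mathcal B_\delta\big)\le2e^{C|\varepsilon|n-c\delta^2n}\,.
\]
This tends to zero if $\delta$ is a sufficiently large multiple of $\sqrt{|\varepsilon|}$.

By \eqref{eq:norm} we may thus assume that $W\in\Omega_5$ and $(\Psi(W),\xi)\notin\mathcal B_\delta$. Let $\pi$ be a maximizer at $\Psi(W)$. Then
\[
M(\Psi(W))-M(W)\le\la B^\pi,\Psi(W)-W\ra=\varepsilon n^{3/2}Q(\pi;W,\xi)\,.
\]
By the Lipschitz bound, $Q(\pi;W,\xi)$ is within $C|\varepsilon|$ of $Q(\pi;\Psi(W),\xi)$, which in turn is within $\delta$ of $q$.
\end{proof}

\subsection{General weights}
Inequality \eqref{eq:conc} is not available for discrete weights. However, Lemma \ref{lem:gauss} concerns the scale $n^{3/2}$, where Lindeberg's method can be applied to a smoothed maximum as in \cite{CarHu,ChaInv}. The dependence of $Q$ on the weights is handled by auxiliary variables.

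\begin{lemma}\label{lem:univ}
Let $X$ be admissible and let $X,W,\xi$ be independent. For each fixed $|\varepsilon|\le1$,
\[
n^{-3/2}\big(M^\varepsilon(X,\xi)-M^\varepsilon(W,\xi)\big)\to0\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $z=(z_i^w)$ range over the arrays with entries in $n^{-1}\mathbb Z\cap[-L_0,L_0]$. For $\lambda\ge1$ put
\begin{align*}
\Res(z)&:=\sum_{w,i}\Big(z_i^w-h_w(\xi_i)\prod_{w'\text{ child of }w}\chi\big((A(x)z^{w'})_i\big)\Big)^2,\\
\mathcal H(\pi,z)&:=\la B^\pi,x\ra+\varepsilon\sqrt n\sum_id_{\pi(i)}z^a_i-\lambda\sqrt n\,\Res(z)\,,
\end{align*}
and $\widetilde M(x,\xi):=\max_{\pi,z}\mathcal H(\pi,z)$. Let $x\in\Omega_5$. Induction over $\tau$ gives $|z^a-g^a|\le C\sqrt{\Res(z)}$, and $Cnt-\lambda\sqrt n\,t^2\le C^2n^{3/2}/\lambda$ for all $t$. On the other hand, rounding $g$ gives an array $z$ with $|z-g|^2+\Res(z)\le C/n$. Hence
\begin{equation}\label{eq:sandwich}
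-C\lambda\sqrt n\le\widetilde M(x,\xi)-M^\varepsilon(x,\xi)\le Cn^{3/2}/\lambda\,,\qquad x\in\Omega_5\,,
\end{equation}
with $C$ independent of $\lambda$.

The coordinate $x_e$ enters only the summands of $\Res(z)$ with $i\in e$, and it does so with a factor $n^{-1/2}$. Therefore $|\partial_e^k\mathcal H|\le C_\lambda n^{(1-k)/2}$ for $k=1,2,3$, uniformly in all arguments. Changing one $\xi_i$ changes $\mathcal H$ by at most $C_\lambda\sqrt n$. By the Efron--Stein inequality, $\widetilde M(X,\xi)$ and $\widetilde M(W,\xi)$ both have variance at most $C_\lambda n^2$.

To compare their means, let $\Phi:=\beta^{-1}\log\sum_{\pi,z}e^{\beta\mathcal H(\pi,z)}$ with $\beta:=\omega\log n/\sqrt n$ and $\omega\ge1$. There are at most $e^{Cn\log n}$ pairs $(\pi,z)$, so $|\Phi-\widetilde M|\le Cn^{3/2}/\omega$. Furthermore,
\[
|\partial_e^3\Phi|\le C_\lambda(n^{-1}+\beta n^{-1/2}+\beta^2)\le C_\lambda\beta^2\,.
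\]
We replace the $X_e$ by the $W_e$ one at a time. The first two moments agree and $\E|X_e|^3\le K$, so Taylor's formula gives
\[
|\E\Phi(X,\xi)-\E\Phi(W,\xi)|\le C_\lambda NK\beta^2\le C_\lambda n^{3/2}\,\frac{\omega^2\log^2n}{\sqrt{np}}\,.
\]
In view of \eqref{eq:adm}, both errors are $o(n^{3/2})$ if $\omega\to\infty$ slowly enough. Thus the assertion holds with $\widetilde M$ in place of $M^\varepsilon$, for each $\lambda$. Now use \eqref{eq:norm} and \eqref{eq:sandwich} and let $\lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:overlap}]
Let $X$ be admissible or standard Gaussian, and write $Q_R(X):=Q(\pi(X);X,\xi)$. By definition,
\[
\varepsilon n^{3/2}Q_R(X)\le M^\varepsilon(X,\xi)-M^0(X,\xi)\,.
\]
Lemmas \ref{lem:gauss} and \ref{lem:univ} show that $\varepsilon(Q_R(X)-q)\le C|\varepsilon|^{3/2}$ with probability tending to one. We use both signs of $\varepsilon$ and let $\varepsilon\to0$. As $Q_R$ is bounded, it follows that
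\begin{equation}\label{eq:QR}
\E(Q_R(X)-q)^2=o(1)\,,
\end{equation}
with the same $q$ for admissible and for Gaussian weights.

It remains to remove the truncation. In this step constants do not depend on $R$. Put $\hat f^w_i:=h_w(\xi_i)\prod_{w'}\chi((A(X)f^{w'})_i)$. Then $|\hat f_i^w|\le|f_i^w|$, and the two numbers agree unless $h_w(\xi_i)\neq0$ and $|(A(X)f^{w'})_i|>R$ for some child $w'$. Given $\xi$ with $h_w(\xi_i)\ne0$, both $f_i^w$ and $(A(X)f^{w'})_i$ have the form considered in Lemma \ref{lem:trees} (i). Hence $\E|f^w-\hat f^w|^2\le C_knR^{-k}$ for every $k$. On $\{X\in\Omega_5\}$ we also have
\[
|\hat f^w-g^w|\le5(2R)^{v_\tau}\sum_{w'}|f^{w'}-g^{w'}|\,.
\]
By induction, taking $k$ large, $\E[|f^a-g^a|^2\,;X\in\Omega_5]\le Cn/R$. The complementary event contributes $o(n)$, by \eqref{eq:norm} and Lemma \ref{lem:trees} (i). Since $|\rho_i|\le1$, we arrive at $\E(O(X)-Q_R(X))^2\le C/R+o(1)$. Combine this with \eqref{eq:QR} and let $R\to\infty$.
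\end{proof}

\section{Explicit bounds for the variance}\label{sec:variance}

The next theorem separates the contribution of the total weight from that of the optimization.

\begin{theorem}\label{thm:var}
Put $\sigma_*(B)^2:=\max\{\sigma(B)^2-\bar d^{\,2}/2,\,0\}$.
\begin{itemize}
\item[(i)] We have $\sigma(B)^2=\bar d^{\,2}/2+\sigma_*(B)^2+o(1)$ and $\sigma_*(B)^2\le\irr(B)/2+o(1)$. For admissible $X$,
\[
\mathcal W_2\Big(\frac1n\Big(M_B(X)-\E M_B(X)-\bar d\sum_eX_e\Big),\ \cN(0,\sigma_*(B)^2)\Big)=o(1)\,.
\]
\item[(ii)] For all $\delta,\kappa>0$ there is $c>0$ such that, for large $n$, the conditions
\begin{equation}\label{eq:nondeg}
\irr(B)\ge\delta\qquad\text{and}\qquad\E\max_\pi|\la B^\pi,W\ra|\le\kappa n^{3/2}
\end{equation}
imply $\sigma_*(B)^2\ge c$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) For a single edge, \eqref{eq:leaf} gives $m_H=\bar d+o(1)$. So $c_HZ_H$ equals $n^{-1}\bar d\sum_eX_e$ up to $o(1)$ in $L^2$. The first and the last claim follow by omitting this term in the proof of Theorem \ref{thm:main}.

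For a rooted tree $\tau$ with at least one edge let $U_i^\tau:=n^{-e_\tau/2}\sum_\varphi X_{\varphi(\tau)}$, summed over the injections sending the root to $i$. Regard $i$ as uniformly distributed on $[n]$. For non-isomorphic $\tau$ these variables are centred and orthogonal, with second moments $\aut(\tau)+o(1)$, while $\rho_i-\bar d$ has second moment $\irr(B)$.

For a tree $T$ with $\ell(T)$ leaves and at least two edges, the rooted trees $T-b$ correspond to the orbits of leaves $b$, and $\aut(T-b)$ is the order of the stabilizer of $b$. The numbers $1/\aut(T-b)$ therefore add up to $\ell(T)/\aut(T)$. By \eqref{eq:leaf} and Bessel's inequality,
\[
\sum_{T:\,2\le e_T\le k}\ell(T)\,c_T^2\le\irr(B)+o(1)\,.
\]
As $\ell(T)\ge2$, the upper bound follows from \eqref{eq:expansion} and Propositions \ref{prop:cycle} and \ref{prop:forest}.

(ii) Let $T$ be the path with two edges. Since $\sigma_*(B)^2\ge m_T^2/2-o(1)$, it suffices to bound $m_T$ from below. Identity \eqref{eq:colour} also holds for Gaussian weights. So by \eqref{eq:leaf} and Proposition \ref{prop:overlap},
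\[
m_T=n^{-3/2}\,\E\sum_{i,j}\rho_iW_{ij}+o(1)\,,
\]
where $\rho$ and $s$ are now computed from $W$. Let $\zeta$ be the vector of row sums of $W$, minus their average, divided by $\sqrt{n-2}$. It is standard Gaussian on the hyperplane $\sum_i\zeta_i=0$. The array $W^1_{ij}:=(\zeta_i+\zeta_j)/\sqrt{n-2}$ is an orthogonal projection of $W$, hence independent of $W^0:=W-W^1$, and
\[
\la B^\pi,W^1\ra=\frac n{\sqrt{n-2}}\sum_id_{\pi(i)}\zeta_i\,.
\]
Consequently,
\begin{equation}\label{eq:mT}
m_T+o(1)=\frac{n-2}{n^{5/2}}\,\E\la s,W^1\ra\ge\frac{n-2}{n^{5/2}}\big(\E M(W)-\E M(W^0)\big)\,.
\end{equation}

Let $\pi_0:=\pi(W^0)$. Order the points $i$ by the values $d_{\pi_0(i)}$ and, for each $k\le n/2$, match the $k$th smallest point $i$ with the $k$th largest point $i'$. If $d_*$ is a median of the $d_i$, the gaps $d_{\pi_0(i')}-d_{\pi_0(i)}$ add up to $\sum_i|d_i-d_*|\ge n\irr(B)/2$. Let $\pi_1$ arise from $\pi_0$ by exchanging the values at $i$ and $i'$ whenever $\zeta_i-\zeta_{i'}>L$. Given $W^0$, these exchanges are independent and each has probability $\theta:=\PP(\cN(0,2)>L)$. Since $\E\la B^{\pi_0},W^1\ra=0$,
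\[
\E\la B^{\pi_1},W^1\ra\ge\theta L\delta n^{3/2}/2\,.
\]
If instead each pair is exchanged with probability $t$, the conditional mean of $\la B^{\pi_1},W^0\ra$ is a polynomial in $t$ of degree at most two. On $[0,1]$ it is bounded by $M^*:=\max_\pi|\la B^\pi,W^0\ra|$, so its derivative is bounded by $8M^*$, by Markov's inequality for polynomials. Jensen's inequality gives $\E M^*\le\kappa n^{3/2}$. Altogether,
\[
\E M(W)-\E M(W^0)\ge\theta n^{3/2}(L\delta/2-8\kappa)\,.
\]
With $L:=(16\kappa+2)/\delta$, \eqref{eq:mT} yields $m_T\ge\theta-o(1)$.
\end{proof}

\begin{remark}\label{rem:cuts}
The second condition in \eqref{eq:nondeg} holds with $\kappa=1$ if $B$ or $-B$ is a convex combination of indicators of cuts. Indeed, there are at most $2^n$ cuts, and each has a Gaussian weight of variance at most $n^2/4$. Up to a constant factor, this covers the rectilinear distance matrix of any $n$ sites in the unit square, and by Crofton's formula also the Euclidean one. These are the facility location problems of \cite{KooBec}.
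\end{remark}

We identify a graph $\Gamma$ on $[n]$ with the indicator of its edge set. Fixing the number of edges removes the term $\bar d^{\,2}/2$.

\begin{corollary}\label{cor:gnm}
Let $p=m/N$ with $\log^4n/n\ll p\le1/2$, and let $\Gamma_p\sim G(n,p)$ and $\Gamma_m\sim G(n,m)$. Along every sequence of templates with $\liminf\sigma_*(B)>0$,
\[
\frac{M_B(\Gamma_m)-\E M_B(\Gamma_p)}{\sigma_*(B)\,n\sqrt{p(1-p)}}\overset{d}{\longrightarrow}\cN(0,1)\,.
\]
\end{corollary}

\begin{proof}
Realize both graphs as initial segments of one uniformly random ordering of $\cE$. Call them $\Gamma_-\subseteq\Gamma_+$ and let $D$ be their difference, which has $k=O_{\PP}(n\sqrt p)$ edges. If $\pi_\pm$ are the maximizers for $\Gamma_\pm$, then
\[
\la B^{\pi_-},D\ra\le M(\Gamma_+)-M(\Gamma_-)\le\la B^{\pi_+},D\ra\,.
\]
Given the two sizes and $\Gamma_-$, the set $D$ is a uniform $k$-subset of $\cE\setminus\Gamma_-$. Given the sizes and $\Gamma_+$, it is a uniform $k$-subset of $\Gamma_+$. By \eqref{eq:bern} and $k=o_{\PP}(m)$, the average of $B^\pi$ over either set is $\bar d+o_{\PP}(1)$, uniformly in $\pi$. By Chebyshev's inequality, both bounds equal $k\bar d+o_{\PP}(n\sqrt p)$. Therefore
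\[
M(\Gamma_m)=M(\Gamma_p)-\bar d\,(|\Gamma_p|-m)+o_{\PP}(n\sqrt p)\,,
\]
where $|\Gamma_p|$ is the number of edges, and Theorem \ref{thm:var} (i) applies.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Minimum linear arrangements}
The minimum linear arrangement
\[
\LA(\Gamma):=\min_\pi\sum_{\{i,j\}\in\Gamma}|\pi(i)-\pi(j)|
\]
is one of the basic graph layout parameters, see \cite{DPS}.

\begin{theorem}
There are $c>0$ and numbers $\gamma_n$ with $c\le\gamma_n\le1/360+o(1)$ such that, whenever $\log^4n/n\ll p\le1/2$,
\[
\Var\LA(\Gamma_p)=\Big(\frac1{18}+\gamma_n+o(1)\Big)n^4p(1-p)\qquad\text{and}\qquad\frac{\LA(\Gamma_p)-\E\LA(\Gamma_p)}{\sqrt{\Var\LA(\Gamma_p)}}\overset d\longrightarrow\cN(0,1)\,.
\]
If $m=pN$ is an integer, then also
\[
\frac{\LA(\Gamma_m)-\E\LA(\Gamma_p)}{n^2\sqrt{\gamma_np(1-p)}}\overset d\longrightarrow\cN(0,1)\,.
\]
\end{theorem}

\begin{proof}
We have $\LA=-nM_B$ with $B_{ij}=-|i-j|/n$. Here $d_i=-\frac14-(\frac in-\frac12)^2+O(1/n)$, so $\bar d\to-1/3$ and $\irr(B)\to1/180$. The matrix $-B$ is the average of the $n$ cuts between $[k]$ and its complement, $1\le k\le n$. Put $\gamma_n:=\sigma_*(B)^2$ for large $n$ and apply Theorems \ref{thm:main} and \ref{thm:var}, Remark \ref{rem:cuts} and Corollary \ref{cor:gnm}.
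\end{proof}

\subsection{Edit distance from a given graph}
For graphs $\Gamma$ and $F$ on $[n]$, let $\mathrm{ed}(\Gamma,F)$ be the least number of edge insertions and deletions which turn $\Gamma$ into a copy of $F$.

\begin{corollary}
Let $\log^4n/n\ll p\le1/2$ and let $F_n$ be arbitrary graphs on $[n]$, with edge densities $\delta_n$. Then
\[
\frac{\mathrm{ed}(\Gamma_p,F_n)-\E\,\mathrm{ed}(\Gamma_p,F_n)}{n\sqrt{p(1-p)}}
\]
has $\mathcal W_2$-distance $o(1)$ from a centred Gaussian law whose variance does not depend on $p$ and is at least $(2\delta_n-1)^2/2-o(1)$. If the empirical variance of the degrees of $F_n$ is $o(n^2)$, this variance equals $(2\delta_n-1)^2/2+o(1)$.
\end{corollary}

\begin{proof}
Let $B$ be $1$ on the edges of $F_n$ and $-1$ elsewhere. Then $\mathrm{ed}(\Gamma,F_n)=\delta_nN-M_B(\Gamma)$, and Theorems \ref{thm:main} and \ref{thm:var} (i) apply.
\end{proof}

\subsection{Two random matrices}
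We return to the model of \cite{BurFin,FHR,Rhe}, in its symmetric version. Here the limiting variance is explicit.

\begin{corollary}
Let $Y$ and $Y'$ be independent arrays of i.i.d.\ entries, with fixed non-degenerate laws on $[-1,1]$, means $\mu,\mu'$ and variances $\varsigma^2,\varsigma'^2$. Then $S_n:=\max_\pi\sum_{i<j}Y_{ij}Y'_{\pi(i)\pi(j)}$ satisfies
\[
\frac{S_n-\E S_n}n\overset d\longrightarrow\cN\Big(0,\frac{\mu'^2\varsigma^2+\mu^2\varsigma'^2}2\Big)\,.
\]
\end{corollary}

\begin{proof}
Put $R_n:=S_n-\mu'\sum_eY_e-\mu\sum_eY'_e$. Condition on $Y'$ and regard it as a template. Then $\bar d\to\mu'$ and $\irr(Y')\to0$ in $L^2$. Since Theorem \ref{thm:var} (i) is uniform in the template, $\E\Var(R_n\,|\,Y')=o(n^2)$. In the same way, $\E\Var(R_n\,|\,Y)=o(n^2)$. The Efron--Stein inequality gives $\Var R_n=o(n^2)$, and the classical central limit theorem completes the proof.
\end{proof}

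\end{document}
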